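\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label={\rm(\arabic*)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\Lotimes}{\otimes_R^{\rm L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
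\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ce}{\check{C}^{\mathbb{W}}}
\newcommand{\tprod}{\prod\nolimits^{\rm t}}

\begin{document}
\title[Mayer--Vietoris triangles and \v{C}ech complexes]{Mayer--Vietoris triangles and \v{C}ech complexes of localization functors for arbitrary covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring, and let $\lambda^W$ be the localization functor with cosupport in a subset $W$ of $\Spec R$. We prove that the Mayer--Vietoris triangle of Nakamura and Yoshino exists for $W=W_0\cup W_1$ if and only if no prime ideal in $W_0\setminus W_1$ is contained in one in $W_1\setminus W_0$. More generally, we characterize by chains of prime ideals the ordered covers of $W$ whose \v{C}ech complex computes $\lambda^W$. The characterization holds for all partitions and for all covers by fewer than $\aleph_\omega$ sets, and this bound is optimal. We also give an explicit complex that computes $\lambda^W$ for every $W$, with no assumption on dimension. As an application, we obtain functorial pure-injective replacements over rings of infinite Krull dimension.
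\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix a commutative Noetherian ring $R$, possibly of infinite Krull dimension, and write $\cD$ for its unbounded derived category. With $\kappa(\fp)$ the residue field at $\fp$, the support and the cosupport of $X\in\cD$ are
\[
\supp X=\{\fp\mid \kappa(\fp)\Lotimes X\neq0\},\qquad
\cosupp X=\{\fp\mid \RHom_R(\kappa(\fp),X)\neq0\}.
\]
For $W\subseteq\Spec R$, let $\cL_W$ (resp.\ $\cC^W$) consist of the complexes with support (resp.\ cosupport) in $W$. The inclusion of $\cL_W$ in $\cD$ has a right adjoint $\gamma_W$, and that of $\cC^W$ has a left adjoint $\lambda^W$. Writing $W^c=\Spec R\setminus W$, we have triangles
\[
\gamma_{W^c}X\longrightarrow X\xrightarrow{\ \eta^WX\ }\lambda^WX\longrightarrow\gamma_{W^c}X[1].
\]
By Neeman's theorem \cite{N}, every Bousfield localization of $\cD$ is of the form $\lambda^W$.

Nakamura and Yoshino \cite[Theorems 3.15 and 3.22]{NY} studied, for $W=W_0\cup W_1$, the Mayer--Vietoris triangles
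\begin{gather}
\lambda^WX\longrightarrow\lambda^{W_1}X\oplus\lambda^{W_0}X\longrightarrow\lambda^{W_1}\lambda^{W_0}X\longrightarrow\lambda^WX[1],\label{MV}\\
\gamma_{W_1}\gamma_{W_0}X\longrightarrow\gamma_{W_1}X\oplus\gamma_{W_0}X\longrightarrow\gamma_WX\longrightarrow\gamma_{W_1}\gamma_{W_0}X[1],\label{coMV}
\end{gather}
whose first two maps come from the units and the counits with the usual sign. They proved that these triangles exist if $W_0$ is specialization-closed in $W$, or if $W_1$ is generalization-closed in $W$. Our first result gives the exact condition.

\begin{theorem}[Theorem \ref{two sets}]\label{intro two}
The triangle \eqref{MV} exists for all $X\in\cD$ if and only if no prime ideal in $W_0\setminus W_1$ is contained in a prime ideal in $W_1\setminus W_0$. The same is true of \eqref{coMV}.
\end{theorem}

Now let $\W=\{W_i\}_{i\in I}$ be any family of subsets of $\Spec R$, indexed by a totally ordered set, and let $W$ be its union. We write $\Ce X$ for the product totalization of the \v{C}ech complex
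\begin{equation}\label{cech}
\prod_{i}\lambda^{W_i}X\longrightarrow\prod_{i<j}\lambda^{W_j}\lambda^{W_i}X\longrightarrow\prod_{i<j<k}\lambda^{W_k}\lambda^{W_j}\lambda^{W_i}X\longrightarrow\cdots;
\end{equation}
see Notation \ref{cube}. We say that $\W$ \emph{computes} $\lambda^W$ if $X\to\Ce X$ is isomorphic to $\eta^WX$ for every $X\in\cD$. For two sets, this yields \eqref{MV}.

A \emph{thread} on a subset $J\subseteq I$ is a family $(\fp_i)_{i\in J}$ such that
\[
\fp_i\in W\setminus W_i\quad\text{for all }i,\qquad \fp_i\supseteq\fp_j\quad\text{for }i<j.
\]
It lies \emph{above} $\fp$ if every $\fp_i$ contains $\fp$. Consider the following condition.
\begin{itemize}
\item[(T)] For each $\fp\in W$, some finite subset of $I$ carries no thread above $\fp$.
\end{itemize}
When $I$ is finite and non-empty, (T) just says that there is no thread on $I$. The main result of this paper is as follows.

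\begin{theorem}[Proposition \ref{sufficient}, Theorem \ref{necessary} and Example \ref{sharp}]\label{intro main}\leavevmode
\begin{enumerate}
\item If $\W$ satisfies {\rm(T)}, then $\W$ computes $\lambda^W$.
\item The converse holds if, for some integer $n\geq0$, each prime ideal belongs to $W_i$ for at most $\aleph_n$ indices $i$. In particular, it holds if $|I|<\aleph_\omega$ or if the $W_i$ are disjoint.
\item The converse fails for a cover of $\Spec k[t]$ by $\aleph_\omega$ sets, where $k$ is a field of cardinality $\aleph_\omega$.
\end{enumerate}
\end{theorem}

No axioms beyond ZFC are used. Part (1) contains the formula of \cite[Corollary 7.9]{NY}, which computes $\lambda^W$ from a finite partition of $W$ into zero-dimensional slices. Part (2) shows that the direct extension of that formula to infinitely many slices fails for $W=\Spec R$ whenever $\dim R$ is infinite. Our last result replaces it by a formula valid for every $W$.

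\begin{theorem}[Theorem \ref{explicit}]\label{intro explicit}
Let $W$ be any subset of $\Spec R$ and $X$ any complex of flat modules. Then $\eta^WX$ is represented by a natural chain map $X\to A^WX$, where $A^WX$ is a complex of flat pure-injective modules built explicitly from localizations, adic completions and products.
\end{theorem}

Let us compare these results with earlier work. Benson, Iyengar and Krause \cite[Theorem 7.5]{BIK} obtained Mayer--Vietoris triangles for specialization-closed subsets. Finite fracture cubes were constructed by Antol\'{\i}n-Camarena and Barthel \cite{AB} and by Bellumat \cite{Be}, and adelic cubes in finite dimension by Balchin and Greenlees \cite{BG}. These results give sufficient conditions for a cube to be cartesian. Threads were introduced by Strickland and Bellumat \cite{SB,Be} to compare finite composites of localizations; we apply their notion to the complements $W\setminus W_i$. Theorem \ref{intro main} (1) follows from a short estimate of cosupports, and most of our work concerns (2). Regarding Theorem \ref{intro explicit}, explicit functorial replacements by flat cotorsion modules are given in finite dimension in \cite{NY} and by Nakamura and Thompson \cite{NT}. The existence of such replacements over any ring follows from work of Gillespie; see \cite[Appendix A]{NT}.

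In Section 2, we prove that (T) is sufficient.

In Section 3, we attach to each chain of prime ideals a module whose support and cosupport both lie in that chain. These modules detect threads, whatever the other prime ideals of $W$ may be.

Section 4 treats covers by two sets.

Section 5 contains a vanishing and a non-vanishing result for derived limits. We use them in Section 6 to finish the proof of Theorem \ref{intro main}.

In Section 7, we construct $A^WX$ and apply it to pure-injective replacements.

\section{Localization functors and threads}

In this section, we make \eqref{cech} precise and prove Theorem \ref{intro main} (1).\medskip

We use the following facts from \cite[\S\S1--3]{NY} freely. One has $\cC^W=\cL_{W^c}^\perp$ and ${}^\perp\cC^W=\cL_{W^c}$. A complex with empty support or empty cosupport is zero. A morphism $X\to X'$ is isomorphic to $\eta^WX$ precisely when $X'\in\cC^W$ and its cone is in $\cL_{W^c}$. If $V$ is specialization-closed, then
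\begin{equation}\label{closed}
\gamma_V\cong\RGamma_VR\Lotimes(-),\qquad\lambda^V\cong\RHom_R(\RGamma_VR,-),\qquad\cC^{V^c}=\cL_{V^c}.
\end{equation}
We write $\overline{A}^g$ for the generalization closure of $A\subseteq\Spec R$.

\begin{lemma}\label{estimate}
For any $A\subseteq\Spec R$ and $X\in\cD$, we have
\[
\cosupp\gamma_AX\subseteq\overline{A\cap\cosupp X}^g,\qquad
\supp\lambda^AX\subseteq\overline{A\cap\supp X}^g.
\]
\end{lemma}

\begin{proof}
In each case, let $V$ be the complement of the right-hand side.

In the first case, set $Z=\gamma_V\gamma_AX$. By \eqref{closed}, its support lies in $V\cap A$, which is disjoint from $\cosupp X$. Hence $\Hom_\cD(Z,Z)\cong\Hom_\cD(Z,\gamma_AX)\cong\Hom_\cD(Z,X)=0$. Thus $Z=0$, which means that $\gamma_AX\in\cC^{V^c}$.

In the second case, $Z=\lambda^V\lambda^AX$ has cosupport in $V\cap A$, which is disjoint from $\supp X$. Hence $\Hom_\cD(Z,Z)\cong\Hom_\cD(X,Z)=0$, and so $\lambda^AX\in\cL_{V^c}$.
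\end{proof}

\begin{notation}\label{cube}
Diagrams in $\cD$ and morphisms between them are taken to be homotopy coherent; that is, we regard $\cD$ as a stable $\infty$-category.

Let $\W=\{W_i\}_{i\in I}$ be as in the introduction. For $\sigma=\{i_0<\dots<i_m\}\subseteq I$, set $\lambda^\sigma=\lambda^{W_{i_m}}\cdots\lambda^{W_{i_0}}$, with the identity functor for $\sigma=\emptyset$. The units make $\sigma\mapsto\lambda^\sigma X$ a diagram. Indeed, each $\eta^{W_i}$ can be represented on complexes by a functorial fibrant replacement, and then the diagram commutes strictly. The product totalization of \eqref{cech} is
\[
\Ce X=\holim_{\sigma\neq\emptyset}\lambda^\sigma X.
\]
For finite $J\subseteq I$, let $\Phi_JX$ be the fibre of $X\to\holim_{\emptyset\ne\sigma\subseteq J}\lambda^\sigma X$. These objects form an inverse system, and there is a triangle
\[
\Phi X\longrightarrow X\longrightarrow\Ce X\longrightarrow\Phi X[1],\qquad\Phi X=\holim_J\Phi_JX.
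\]
The total fibre of a cube can be computed one direction at a time. Since the $\lambda^{W_i}$ are exact, this gives
\begin{equation}\label{fubini}
\Phi_{\{i\}}\cong\gamma_{W_i^c},\qquad\Phi_{J\cup J'}\cong\Phi_{J'}\Phi_J\quad\text{if }J<J',
\end{equation}
naturally in $J$ and $J'$.
\end{notation}

\begin{lemma}\label{reduction}
The family $\W$ computes $\lambda^W$ if and only if $\Phi X=0$ for all $X\in\cC^W$.
\end{lemma}

\begin{proof}
The functor $\Ce$ vanishes on $\cL_{W^c}$, so $\Ce X\cong\Ce\lambda^WX$. Hence $\W$ computes $\lambda^W$ exactly when $\lambda^WX\to\Ce\lambda^WX$ is invertible for all $X$.
\end{proof}

\begin{proposition}\label{sufficient}
If $\W$ satisfies {\rm(T)}, then $\W$ computes $\lambda^W$.
\end{proposition}

\begin{proof}
Let $X\in\cC^W$. Then every $\Phi_JX$ is in $\cC^W$, and so is $\Phi X$. We claim that $J$ carries a thread above each $\fp\in\cosupp\Phi_JX$. This is trivial for $J=\emptyset$. Otherwise, let $i=\max J$ and $J'=J\setminus\{i\}$. By \eqref{fubini} and Lemma \ref{estimate}, $\fp$ is contained in some $\fp_i\in\cosupp\Phi_{J'}X$ with $\fp_i\in W\setminus W_i$. By induction, $J'$ carries a thread above $\fp_i$, and the claim follows.

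Given $\fp\in W$, condition (T) now shows that $\RHom_R(\kappa(\fp),\Phi_JX)=0$ for all sufficiently large $J$. Thus $\fp\notin\cosupp\Phi X$. Therefore $\Phi X=0$, and Lemma \ref{reduction} applies.
\end{proof}

\section{Modules attached to chains of prime ideals}

In this section, we construct the modules on which the \v{C}ech complex will be tested. We first lift a chain of prime ideals to a regular local ring, by a standard blowing-up argument.

\begin{lemma}\label{flag}
Let $\fp_0\supsetneq\dots\supsetneq\fp_n$ be prime ideals of $R$. There is an $R$-algebra $T$ which is a regular local ring, with a regular system of parameters $t_1,\dots,t_n$, such that $P_i=(t_{i+1},\dots,t_n)$ contracts to $\fp_i$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
By going-down, we may replace $R$ by the completion of $R_{\fp_0}$. Then every domain essentially of finite type over $R$ has finite normalization. We show by induction on $n$ that $T$ can be chosen essentially of finite type over $R$, with any prescribed finitely generated extension $L$ of $\kappa(\fp_n)$ as its quotient field. For $n=0$, take $T=L$.

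Let $n>0$. We may assume $\fp_n=0$, and we set $\fp=\fp_{n-1}$. Let $B_1$ be a finite extension of a polynomial ring over $R_\fp$ with quotient field $L$. Since $\fp B_1\ne B_1$, some valuation ring of $L$ contains $B_1$ and has $\fp$ in its maximal ideal. Let $a\in\fp$ have least value. Then $a$ is a non-zero non-unit in the normalization of $B_1[\fp/a]$. Localizing this normalization at a minimal prime of $(a)$, we obtain a discrete valuation ring $(\cO,\fm_\cO)$ of $L$ which dominates $R_\fp$ and is essentially of finite type over $R$. Its residue field $L'$ is finitely generated over $\kappa(\fp)$. The inductive hypothesis gives a ring $T'$ with quotient field $L'$ for the chain $\fp_0\supsetneq\dots\supsetneq\fp_{n-1}$.

The ring $\cO$ is a localization of the inverse image of $T'$ in $\cO$. Hence there is a finitely generated $R$-subalgebra $B\subseteq\cO$ such that $\cO$ is a localization of $B$, and $T'$ is a localization of the image of $B$ in $L'$. Let $T_1$ be the localization of $B$ at the inverse image of the maximal ideal of $T'$, and set $P=T_1\cap\fm_\cO$. Then $T_1/P=T'$ and $(T_1)_P=\cO$. Choose $t\in P$ and $s\in T_1\setminus P$ with $sP\subseteq tT_1$, and put $t_n=t/s\in\fm_\cO$. Since $P\subseteq t_nT_1$, the residue map induces $T_1[t_n]/(t_n)\cong T'$.

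Let $T$ be the localization of $T_1[t_n]$ at the inverse image of the maximal ideal of $T'$. It is a Noetherian local domain with $t_n\neq0$ and $T/(t_n)\cong T'$. Hence it is regular, and we take for $t_1,\dots,t_{n-1}$ lifts of the parameters of $T'$.
\end{proof}

\begin{proposition}\label{test}
Let $\fp_0\supsetneq\dots\supsetneq\fp_n=\fp$ be prime ideals of $R$. There are surjections of $R/\fp$-modules $Y_n\to\dots\to Y_0$ with the following properties:
\begin{enumerate}
\item $\supp Y_i\subseteq\{\fp_i\}$ for all $i$, and $Y_n$ is a $\kappa(\fp)$-vector space;
\item $\cosupp Y_0\subseteq\{\fp_0,\dots,\fp_n\}$;
\item there are $x_0,x_1,\ldots\in Y_0$ whose annihilators in $R$ form a descending sequence with intersection $\fp$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $n=0$, take $Y_0=\kappa(\fp)$. Let $n>0$, and take $T$ as in Lemma \ref{flag}. We will realize the $Y_i$ as modules over a $T$-algebra $S$ all of whose prime ideals lie over $P_0,\dots,P_n$.

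\emph{Step 1: a monoid.} The \emph{level} of a non-zero $g\in\Z^n$ is the index of its last non-zero coordinate. We write $g>0$ if this leading coordinate is positive. Enumerate the positive vectors as $g_1,g_2,\dots$, and let $H$ be the monoid generated by the standard basis vectors and the vectors $jg_j$ for $j\geq1$. Only finitely many of these generators have leading coordinate below a given bound.

Fix $l$, and prescribe the coordinates of $h\in H$ with indices greater than $l$. In an expression of $h$ as a sum of generators, there are only finitely many possibilities for the summands of level greater than $l$. This follows by descending induction on the level: once the summands of level greater than $m>l$ are fixed, so is the sum of the leading coordinates of those of level $m$. The remaining summands have non-negative $l$th coordinate. Hence the $l$th coordinate of $h$ is bounded below. Setting $H_i=H+(\Z^i\times0)$, we conclude:
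\begin{equation}\label{escape}
\text{if $g>0$ has level $>i$ and $a\in\Z^n$, then $a-Ng\notin H_i$ for $N\gg0$.}
\end{equation}

\emph{Step 2: the modules.} Write $t^a=t_1^{a_1}\cdots t_n^{a_n}$ and $u=t_1\cdots t_n$. Inside $K=T[u^{-1}]$, put
\[
S_0=\sum_{h\in H}Tt^h,\qquad\fn=\sum_{h\in H\setminus\{0\}}Tt^h,\qquad U_i=\sum_{-a\notin H_i}Tt^a.
\]
Then $S_0$ is a ring, $\fn$ is an ideal of $S_0$, and $U_0\supseteq\dots\supseteq U_n=0$ are $S_0$-modules. The elements $t_1,\dots,t_i$ act bijectively on $K/U_i$. By \eqref{escape}, $t^g$ acts locally nilpotently on $K/U_i$ if $g>0$ has level greater than $i$.

Let $x_N\in K/U_0$ be the class of $u^{-N}$, so that $x_N=ux_{N+1}$. Suppose that $fx_N=0$ with $f\in T$. Since $\N^n\subseteq H$, every exponent in the definition of $U_0$ has a positive coordinate. Thus $fu^{M-N}\in(t_1^{M+1},\dots,t_n^{M+1})$ for large $M$. As the $t_j$ form a regular sequence, it follows that $f\in(t_1^{N+1},\dots,t_n^{N+1})$. So the annihilators of the $x_N$ in $T$ are proper and descend to zero.

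The ideal $\fn$ kills $x_0\ne0$ and contains all $t_j$, so it is maximal. We set
\[
S=(S_0)_\fn,\qquad Y_i=(K/U_i)_\fn.
\]
Every element of $\fn$ acts locally nilpotently on $K/U_0$, so $Y_0=K/U_0$. This proves (3).

\emph{Step 3: the prime ideals of $S$.} Let $S'=S[t^g\mid g>0]$, a subring of the quotient field of $T$. Each $t^g$ with $g>0$ has a power in $\fn$. Hence $S'$ is integral over $S$, and all these $t^g$ lie in the Jacobson radical of $S'$.

We claim that each $f\in T\setminus P_i$ is a unit of $S'$ times a monomial in $t_1,\dots,t_i$. This is clear for $i=0$. For $i>0$, write $f=t_i^af'+b$ with $f'\notin P_{i-1}$ and $b\in P_i$. By induction, $t_i^af'=vm$ for a unit $v$ of $S'$ and a monomial $m$ in $t_1,\dots,t_i$. Now $b/m$ lies in the Jacobson radical of $S'$, and $f=(v+b/m)m$. This proves the claim.

Let $Q$ be a prime ideal of $S'$, and let $i$ be maximal with $t_1,\dots,t_i\notin Q$. The claim gives $Q\cap T\subseteq P_i$. Equality holds, because $t_{i+1}$ divides $t_{i+2},\dots,t_n$ in $S'$ when $i<n$. By lying-over, the image of $\Spec S$ in $\Spec R$ is contained in $\{\fp_0,\dots,\fp_n\}$.

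For $\fq$ outside this set, the ring $\kappa(\fq)\otimes_RS$ is zero. The cohomology of $\kappa(\fq)\Lotimes S$ is a module over this ring, so it vanishes too. Hence
\[
\RHom_R(\kappa(\fq),Y_0)\cong\RHom_S(\kappa(\fq)\Lotimes S,Y_0)=0,
\]
which proves (2). Finally, by the claim and integrality, the elements of $T\setminus P_i$ are units in $S[(t_1\cdots t_i)^{-1}]$. So they act bijectively on $Y_i$, while the elements of $P_i$ act locally nilpotently. Thus $Y_i$ is $\fp_i$-local and $\fp_i$-torsion, and (1) follows.
\end{proof}

\section{Mayer--Vietoris triangles}

In this section, we prove Theorem \ref{intro two}. The same condition turns out to govern the composition formulas of \cite[Corollary 3.13 and Proposition 3.21]{NY}.

\begin{theorem}\label{two sets}
Let $W=W_0\cup W_1\subseteq\Spec R$. The following conditions are equivalent:
\begin{enumerate}
\item no prime ideal in $W_0\setminus W_1$ is contained in a prime ideal in $W_1\setminus W_0$;
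\item the triangle \eqref{MV} exists for all $X\in\cD$;
\item the triangle \eqref{coMV} exists for all $X\in\cD$;
\item $\lambda^{W_0}\lambda^{W_1}\cong\lambda^{W_0\cap W_1}$;
\item $\gamma_{W_0}\gamma_{W_1}\cong\gamma_{W_0\cap W_1}$.
\end{enumerate}
If {\rm(1)} fails, then for some module $X$ no choice of maps makes \eqref{MV} a triangle, and likewise for \eqref{coMV}.
\end{theorem}

\begin{proof}
Assume (1). Then there is no thread on $\{0,1\}$, so (2) follows from Proposition \ref{sufficient}. Moreover $W\cap\overline{W\setminus W_0}^g\subseteq W_1$. Since $\gamma_{W_0^c}$ preserves $\cC^W$ and $\lambda^{W_0^c}$ preserves $\cL_W$, Lemma \ref{estimate} gives
\[
\gamma_{W_0^c}(\cC^W)\subseteq\cC^{W_1},\qquad\lambda^{W_0^c}(\cL_W)\subseteq\cL_{W_1}.
\]
Hence $\lambda^{W_1^c}\lambda^{W_0^c}\gamma_WX=0$. This object is the total cofibre of the square of counits underlying \eqref{coMV}, so (3) holds. The two inclusions also show that $\lambda^{W_0}$ preserves $\cC^{W_1}$ and that $\gamma_{W_0}$ preserves $\cL_{W_1}$. Thus the composites in (4) and (5) take values in $\cC^{W_0\cap W_1}$ and $\cL_{W_0\cap W_1}$ respectively, and they have the required universal properties.

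Conversely, suppose that $\fp\subsetneq\fq$ with $\fp\in W_0\setminus W_1$ and $\fq\in W_1\setminus W_0$. Completing the ring in Lemma \ref{flag}, we obtain a complete discrete valuation ring $\cO$ over $R$ whose two prime ideals contract to $\fp$ and $\fq$. Let $E$ be the injective hull of its residue field over $\cO$. Adjunction gives $\cosupp\Hom_\cO(M,E)=\supp M$ for every $\cO$-module $M$, both taken over $R$. Therefore
\[
\supp E=\cosupp\cO=\{\fq\},\qquad\cosupp E=\supp\cO=\{\fp,\fq\}.
\]
In particular $\lambda^WE\cong E$ and $\lambda^{W_0}E=0$. A triangle \eqref{MV} for $E$ would give $E\in\cC^{W_1}$, which is false. In the same way, a triangle \eqref{coMV} for $\cO$ would give $\cO\in\cL_{W_1}$, which is false. Finally, $\lambda^{W_0}\lambda^{W_1}\cO\cong\lambda^{W_0}\cO$ and $\gamma_{W_0}\gamma_{W_1}E\cong\gamma_{W_0}E$ are non-zero, whereas $\lambda^{W_0\cap W_1}\cO$ and $\gamma_{W_0\cap W_1}E$ are zero.
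\end{proof}

\begin{example}
Let $R=k[x,y]$ for a field $k$, and set
\[
W_0=\{(x),(x,y),(x-1)\},\qquad W_1=\{(x,y),(x-1),(x-1,y)\}.
\]
Then condition (1) holds. However, $W_0$ is not specialization-closed in $W$, and $W_1$ is not generalization-closed in $W$.
\end{example}

\section{Auxiliary results on derived limits}

In this section, we prove the two results responsible for the bound $\aleph_\omega$. The transfinite inductions follow the pattern of the theorems of Goblot \cite{Go} and Mitchell \cite{Mi} on the cohomological dimension of directed sets. The vanishing in low degrees has a counterpart for locally finite groups; compare \cite{Ho}.

\begin{notation}\label{cochains}
Let $M$ be a module with commuting idempotent endomorphisms $(e_i)_{i\in B}$, and put $e_J=\prod_{i\in J}e_i$ for finite $J\subseteq B$. For $m\geq0$, let $C^m(B;M)$ consist of the alternating functions $f:B^m\to M$ such that $e_if(\sigma)=0$ whenever $i$ occurs in $\sigma$. The differential is
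\[
(\delta f)(i_0,\dots,i_m)=\sum_{k=0}^m(-1)^k(1-e_{i_k})f(i_0,\dots,\widehat{i_k},\dots,i_m).
\]
In our applications, $M$ is a submodule of a product $\prod_{s\in S}M_s$, a finite set $J_s\subseteq B$ is given for each $s$, and $e_i$ is the projection onto the coordinates $s$ with $i\in J_s$. The coordinate $f_s$ of a cochain $f$ is then an ordinary augmented cochain on the simplex with vertex set $B\setminus J_s$.
\end{notation}

For finite $J$, decompose $M$ into the joint eigenspaces of the $e_i$ with $i\in J$. Each eigenspace other than $e_JM$ contributes to $C(J;M)$ the augmented cochain complex of a non-empty simplex. Hence $e_JM\to C(J;M)$ is a quasi-isomorphism. Moreover, the system $J\mapsto C^m(J;M)$ is a product of eventually constant systems, so its higher derived limits vanish. We obtain a natural isomorphism
\begin{equation}\label{holim}
\holim_Je_JM\cong C(B;M).
\end{equation}

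\begin{lemma}\label{vanishing}
Let $M=\bigoplus_{s\in S}M_s$, with finite sets $J_s$ as above. If $|B|=\aleph_n$ with $n<\omega$, then $H^mC(B;M)=0$ for $m\ne n+1$. If $|B|\geq\aleph_\omega$, then $C(B;M)$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that $B$ is the union of a continuous well-ordered chain of subsets $B_\alpha$ with $H^{m-1}C(B_\alpha;M)=0$. Then an $m$-cocycle which is a coboundary on every $B_\alpha$ is a coboundary on $B$. Indeed, a primitive on $B_{\alpha+1}$ and a given primitive on $B_\alpha$ differ on $B_\alpha$ by a coboundary. Since cochains extend by zero, the former can be corrected so as to extend the latter. At limit stages we take unions.

For finite $B$, the cohomology vanishes in degrees $m\geq1$. Exhausting $B$ by smaller sets and using induction on $n$, we get vanishing for $m\geq n+2$ when $|B|\le\aleph_n$.

It remains to prove that $H^mC(B;M)=0$ if $|B|\geq\aleph_m$. For $m=0$, this group is $\bigcap_ie_iM$, which is zero because the $J_s$ are finite. Let $m>0$, and let $f$ be an $m$-cocycle. Choose a chain with $\aleph_{m-1}\leq|B_\alpha|<|B|$. At most $|B_\alpha|$ coordinates $f_s$ are non-zero on $B_\alpha$, so there is an $i\in B\setminus B_\alpha$ lying in none of the corresponding sets $J_s$. On $B_\alpha$, the cocycle identity then gives $f=\delta(f(i,-))$. We conclude by the first paragraph and induction on $m$.
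\end{proof}

For modules $M_s$ over a domain, we define
\[
\tprod_{s\in S}M_s=\Bigl\{(y_s)\in\prod_{s\in S}M_s\Bigm|\text{some $r\neq0$ kills all but finitely many $y_s$}\Bigr\}.
\]
We need cohomology classes that survive in this enlargement of the direct sum, because $\cC^W$ is not closed under direct sums. We use the theorem of Bass \cite{Ba} that a commutative Noetherian ring has no strictly descending chain of ideals indexed by $\omega_1$.

\begin{proposition}\label{nonvanishing}
Assume that $R$ is a domain and that $|B|=\aleph_n$ with $n<\omega$. For each finite $J\subseteq B$, let $E_J$ be an injective module with elements $x_{J,0},x_{J,1},\dots$ whose annihilators descend and have intersection zero. Then there is a family of pairs $(J_s,N_s)_{s\in S}$ such that the map
\[
R^{(S)}\longrightarrow\tprod_{s\in S}E_{J_s},\qquad(r_s)\longmapsto(r_sx_{J_s,N_s}),
\]
induces a non-zero map on $H^{n+1}C(B;-)$.
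\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, take $B=S=\N$ and $J_s=\{0,\dots,s-1\}$. For $\nu:\N\to\N$, let $\fb_\nu$ be the ideal of elements killing $x_{J_s,\nu(s)}$ for almost all $s$.

We claim that some $\fb_\nu$ is zero. Suppose not. Given countably many functions $\nu_\beta$, choose $\nu$ eventually dominating each of them, and take $0\ne r\in\fb_\nu$. There is $\nu'\geq\nu$ with $rx_{J_s,\nu'(s)}\neq0$ for all $s$. Then $\fb_{\nu'}\subsetneq\fb_\nu\subseteq\fb_{\nu_\beta}$ for all $\beta$. Repeating this, we obtain a chain which contradicts Bass's theorem.

Take $N_s=\nu(s)$ with $\fb_\nu=0$. Define a $1$-cocycle $f$ with values in $R^{(S)}$ by $f_s(i)=1$ for $s\le i$ and $f_s(i)=0$ otherwise. The only possible primitive of its image is $(x_{J_s,N_s})_s$, which is not in $\tprod E_{J_s}$. This settles the case $n=0$.

Let $n>0$, and identify $B$ with the ordinal $\omega_n$. For $\omega_{n-1}\leq\alpha<\omega_n$, the set $\alpha$ has cardinality $\aleph_{n-1}$. The inductive hypothesis gives pairs $(J_s,N_s)_{s\in S_\alpha}$ with $J_s\subseteq\alpha$, and a cocycle $\varphi_\alpha\in C^n(\alpha;R^{(S_\alpha)})$ whose image $\bar\varphi_\alpha$ is not a coboundary. Let $S$ be the disjoint union of the $S_\alpha$, and set $S_{<\alpha}=\bigcup_{\beta<\alpha}S_\beta$.

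We construct an $(n+1)$-cocycle $f$ on $B$ whose restriction to each $\alpha$ has values in $R^{(S_{<\alpha})}$. Start with zero on $\omega_{n-1}$, and take unions at limit stages. Given $f$ on $\alpha$, Lemma \ref{vanishing} provides $h\in C^n(\alpha;R^{(S_{<\alpha})})$ with $\delta h=f$. Extend $f$ to $\alpha+1$ by
\[
f(\alpha,\tau)=h(\tau)+\varphi_\alpha(\tau)\qquad(\tau\in\alpha^n).
\]
This is a cocycle, since $e_\alpha$ is zero on all the coordinates involved.

Suppose that the image of $f$ equals $\delta g$ with $g\in C^n(B;\tprod E_{J_s})$. For each $\tau\in B^n$, choose $r(\tau)\neq0$, independent of the ordering of $\tau$, which kills $g_s(\tau)$ for all $s$ outside a finite set $S(\tau)$. For $A\subseteq B$, let $Z(A)$ be the $R$-module generated by alternating symbols $[\tau]$ with $\tau\in A^n$, subject to
\[
r(\tau)[\tau]=0\quad(\tau\in A^n),\qquad\partial\sigma=0\quad(\sigma\in A^{n+1}),
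\]
where $\partial$ is the simplicial boundary. A homomorphism $Z(A)\to E$ is thus an ordinary $E$-valued cocycle on $A$ whose value at each $\tau$ is killed by $r(\tau)$.

The functor $Z$ takes directed unions to direct limits. If $A$ and $J$ are disjoint finite sets, then the kernel of $Z(A)\to Z(B\setminus J)$ is finitely generated. So it vanishes in $Z(A')$ for some finite set $A'$ with $A\subseteq A'\subseteq B\setminus J$. Since $\omega_n$ is regular and uncountable, there is an $\alpha$ with $\omega_{n-1}\le\alpha<\omega_n$ which is closed under $(A,J)\mapsto A'$ and satisfies $S(\tau)\subseteq S_{<\alpha}$ for all $\tau\in\alpha^n$. Then
\begin{equation}\label{injective}
Z(\alpha\setminus J)\longrightarrow Z(B\setminus J)\quad\text{is injective for every finite }J\subseteq\alpha.
\end{equation}

Let $s\in S_\alpha$. As $f_s$ vanishes on $\alpha$, the restriction of $g_s$ to $\alpha\setminus J_s$ is a cocycle. By the choice of $\alpha$, it defines a homomorphism $Z(\alpha\setminus J_s)\to E_{J_s}$. By \eqref{injective}, this extends to $\tilde g_s:Z(B\setminus J_s)\to E_{J_s}$. Set $\tilde g_s=0$ on tuples meeting $J_s$. For $\rho\in\alpha^{n-1}$, the single element $r(\alpha,\rho)$ kills all $\tilde g_s(\alpha,\rho)$. So $\tilde g(\alpha,-)$ is a cochain on $\alpha$ with values in $\tprod_{s\in S_\alpha}E_{J_s}$. In the coordinates $S_\alpha$, we now have on $\alpha$
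\[
\bar\varphi_\alpha=(\delta g)(\alpha,-)=g-\delta\bigl(g(\alpha,-)\bigr)=\delta\bigl(\tilde g(\alpha,-)-g(\alpha,-)\bigr),
\]
where the last equality holds because each $\tilde g_s$ is a cocycle. This contradicts the choice of $\varphi_\alpha$.
\end{proof}

\section{\v{C}ech complexes of arbitrary covers}

In this section, we prove parts (2) and (3) of Theorem \ref{intro main}. We keep Notation \ref{cube}.

\begin{lemma}\label{lift}
Suppose that $I'\subseteq I$ carries a thread with values in a chain $\fp_0\supsetneq\dots\supsetneq\fp_d$. Let $Y_d\to\dots\to Y_0$ be given by Proposition \ref{test}. Then $Y_d\to Y_0$ lifts to a morphism from the constant diagram $Y_d$ to the diagram $(\Phi_JY_0)_J$, where $J$ runs over the finite subsets of $I'$.
\end{lemma}

\begin{proof}
Let $J_k$ be the part of $J$ on which the thread has value $\fp_k$. Then $J_0<\dots<J_d$. For $i\in J_k$ we have $Y_k\in\cL_{W_i^c}$, so $\Phi_{J_k}Y_k\to Y_k$ is invertible. By \eqref{fubini}, the composite
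\[
Y_d\cong\Phi_{J_d}Y_d\to\Phi_{J_d}Y_{d-1}\cong\Phi_{J_d}\Phi_{J_{d-1}}Y_{d-1}\to\dots\to\Phi_{J_d}\cdots\Phi_{J_0}Y_0\cong\Phi_JY_0
\]
is the required morphism of diagrams.
\end{proof}

\begin{theorem}\label{necessary}
Assume that, for some $n<\omega$, each prime ideal belongs to $W_i$ for at most $\aleph_n$ indices $i$. If $\W$ computes $\lambda^W$, then $\W$ satisfies {\rm(T)}.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction}, $\Phi$ vanishes on $\cC^W$. Suppose that (T) fails at $\fp\in W$, and set $\bar R=R/\fp$. For each finite $J\subseteq I$, choose a thread on $J$ above $\fp$. Let $C_J\subseteq W$ be the chain consisting of its values and $\fp$. Let $X_J$ be the module $Y_0$ attached to $C_J$ by Proposition \ref{test}, with its elements $x_{J,N}$. Then $X_J$ is a non-zero divisible $\bar R$-module belonging to $\cC^W$.

By the assumption and a countable iteration, there is a subset $B\subseteq I$ with $|B|\le\aleph_n$ such that $W_i\cap C_J=\emptyset$ for all finite $J\subseteq B$ and all $i\notin B$. For such $J$, the chosen thread extends to a thread on $J\cup(I\setminus B)$ with values in $C_J$. Namely, we assign to $i\notin B$ the value at the least $j\in J$ with $j>i$, or $\fp$ if there is no such $j$.

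If $B$ were finite, we could take $J=B$ and obtain a thread on $I$. By Lemma \ref{lift}, a surjection onto $X_B\neq0$ would then factor through $\Phi X_B=0$. Hence $B$ is infinite.

Apply Proposition \ref{nonvanishing} over $\bar R$ to the injective hulls of the $X_J$ with $J\subseteq B$. We obtain pairs $(J_s,N_s)_{s\in S}$ such that the map
\[
\theta:P=\bar R^{(S)}\longrightarrow M=\tprod_{s\in S}X_{J_s}
\]
given by the elements $x_{J_s,N_s}$ is non-zero on the cohomology of $C(B;-)$. Put $e_i=1$ for $i\in I\setminus B$. By \eqref{holim}, the morphism
\begin{equation}\label{nonzero}
\holim_Je_JP\longrightarrow\holim_Je_JM
\end{equation}
is non-zero, where $J$ runs over the finite subsets of $I$.

We claim that this morphism of diagrams factors as
\[
e_JP\longrightarrow\Phi_J(e_JM)\longrightarrow e_JM.
\]
Set $I_s=J_s\cup(I\setminus B)$. The diagram $(e_JP)_J$ is the direct sum over $s$ of the diagrams with value $\bar R$ for $J\subseteq I_s$ and zero elsewhere. The $s$th summand is the left Kan extension of the constant diagram $\bar R$ on the finite subsets of $I_s$. So it suffices to factor $\theta$ on this summand over those subsets. There we have $X_{J_s}\subseteq e_JM$. Since $I_s$ carries a thread with values in $C_{J_s}$, Lemma \ref{lift} and a preimage of $x_{J_s,N_s}$ in $Y_d$ give the factorization.

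Next, each $e_JM$ belongs to $\cC^W$. Indeed, $e_JM=\tprod_{s\in S'}X_{J_s}$ for some $S'\subseteq S$. The full product $\prod_{s\in S'}X_{J_s}$ is in $\cC^W$. Its quotient by $e_JM$ is torsion-free and divisible over $\bar R$. This quotient is therefore a $\kappa(\fp)$-vector space, and it lies in $\cC^W$ because $\fp\in W$.

The diagonal is cofinal among pairs of finite subsets of $I$. Hence
\[
\holim_J\Phi_J(e_JM)\cong\holim_{J'}\holim_J\Phi_J(e_{J'}M)=\holim_{J'}\Phi(e_{J'}M)=0.
\]
Thus \eqref{nonzero} is zero, a contradiction.
\end{proof}

The next example shows that the bound on cardinalities is optimal.

\begin{example}\label{sharp}
Let $k$ be a field and $I$ a totally ordered set, both of cardinality $\aleph_\omega$. Index the maximal ideals of $R=k[t]$ bijectively as $\fm_s$, where $s$ runs over the finite subsets of $I$. Put
\[
W_i=\Spec R\setminus\{\fm_s\mid i\in s\}.
\]
These sets cover $\Spec R$. For finite $J$, the constant family $\fm_J$ is a thread on $J$ above the zero ideal. So (T) fails.

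Each $W_i^c$ is specialization-closed. Hence, for $J\ne\emptyset$, we have
\[
\Phi_JX\cong\bigoplus_{s\supseteq J}\RGamma_{V(\fm_s)}X,
\]
with the inclusions as transition maps. Since $R$ is hereditary, each $\RGamma_{V(\fm_s)}X$ is the sum of its shifted cohomology modules. So this diagram is a product of shifts of diagrams $(e_JM)_J$, with $M$ as in Lemma \ref{vanishing} and $J_s=s$. That lemma and \eqref{holim} give $\Phi X=0$ for all $X$. Thus $\W$ computes $\lambda^{\Spec R}$.
\end{example}

We give two consequences. The first describes what replaces \eqref{MV} for two arbitrary subsets. It is condition (T) for an alternating family.

\begin{corollary}
Let $W=W_0\cup W_1$ and $m\geq2$. The family $W_0,W_1,W_0,W_1,\dots$ with $m$ terms computes $\lambda^W$ if and only if there is no chain $\fp_0\supsetneq\dots\supsetneq\fp_{m-1}$ with $\fp_i\in W_1\setminus W_0$ for even $i$ and $\fp_i\in W_0\setminus W_1$ for odd $i$.
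\end{corollary}

In particular, if the supremum $\dim W$ of the lengths of chains in $W$ is finite, then $\dim W+2$ terms always suffice.

\begin{corollary}\label{partition}
A partition $\W=\{W_i\}_{i\in I}$ of $W$ computes $\lambda^W$ if and only if the following conditions hold:
\begin{enumerate}
\item if $\fp\in W_i$, $\fq\in W_j$ and $\fp\subseteq\fq$, then $j\le i$;
\item for each $\fp\in W$, the set $V(\fp)$ meets only finitely many $W_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
We compare these conditions with (T). If (1) fails, the family with value $\fq$ at indices $\le i$ and value $\fp$ at indices $>i$ is a thread on $I$ above $\fp$. If (2) fails at $\fp$, every finite set of indices carries a constant thread above $\fp$.

Conversely, assume (1) and (2). For $\fp\in W$, let $J$ be the non-empty finite set of those $i$ with $V(\fp)\cap W_i\neq\emptyset$. A thread $(\fp_i)$ on $J$ above $\fp$ defines a map $\pi:J\to J$ by $\fp_i\in W_{\pi(i)}$. This map preserves the order by (1), so it has a fixed point. That contradicts $\fp_i\notin W_i$.
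\end{proof}

\section{Localization functors in arbitrary dimension}

Suppose that $\dim R$ is infinite. Then $\dim V(\fp)$ is infinite for some minimal prime ideal $\fp$. By Corollary \ref{partition}, no partition of $\Spec R$ into zero-dimensional sets computes $\lambda^{\Spec R}$. This applies in particular to the transfinite families of slices in \cite[Remark 7.15]{NY}. In this section, we obtain a formula for every $\lambda^W$ by totalizing before each localization and completion. The recursion is in the spirit of Beilinson's definition of adeles \cite{Bei}.\medskip

Let $\bar\lambda^\fp M$ be the $\fp$-adic completion of $M_\fp$, and let $\bar\eta^\fp:M\to\bar\lambda^\fp M$ be the natural map. We apply both termwise to complexes. We recall two facts from \cite[Proposition 2.5, Corollary 3.7, \S5 and \S9]{NY}. First, $\bar\eta^\fp$ represents $\eta^{\{\fp\}}$ on every complex of flat modules. Second, if $F$ is flat and $M$ is finitely generated, then $\bar\lambda^\fp F$ is flat, and $\bar\lambda^\fp F\otimes_RM$ is pure-injective with cosupport in $\{\fp\}$.

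\begin{definition}
Let $W\subseteq\Spec R$, and let $X$ be a complex. Put $W_{>\fp}=\{\fq\in W\mid\fq\supsetneq\fp\}$. We define complexes $T_\fp$ for $\fp\in W$ by Noetherian induction. Suppose that $U$ is specialization-closed in $W$ and that $T_\fq$ is defined for all $\fq\in U$. Let $N^U$ be the graded module $X\oplus\prod_{\fq\in U}T_\fq[-1]$ with differential
\[
d\bigl(x,(y_\fq)_\fq\bigr)=\Bigl(dx,\ \bigl(\bar\eta^\fq(x,(y_\fr)_{\fr\in W_{>\fq}})-dy_\fq\bigr)_\fq\Bigr),
\]
where $dy_\fq$ is computed in $T_\fq$. The recursion is
\[
T_\fp=\bar\lambda^\fp N^{W_{>\fp}}.
\]
We have $d^2=0$, because the projection $N^U\to N^{W_{>\fq}}$ commutes with $d$ and $\bar\eta^\fq$ is a chain map. The complex $N^W$ is the shifted mapping cone of a chain map
\[
\ell^WX:X\longrightarrow A^WX,\qquad x\longmapsto\bigl(\bar\eta^\fp(x,0)\bigr)_\fp,
\]
where $A^WX=\prod_{\fp\in W}T_\fp$ as a graded module. The construction is functorial in $X$.
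\end{definition}

\begin{theorem}\label{explicit}
Let $W$ be any subset of $\Spec R$ and $X$ a complex of flat modules. Then $A^WX$ consists of flat pure-injective modules with cosupports in $W$, and $\ell^WX$ is isomorphic to $\eta^WX$ in $\cD$.
\end{theorem}

\begin{proof}
Products of flat modules are flat over $R$. So the first assertion follows by Noetherian induction, and $T_\fq\in\cC^{\{\fq\}}$ for all $\fq\in W$.

Let $U$ be specialization-closed in $W$. We claim that the kernel of $N^W\to N^U$ lies in $\cC^{W\setminus U}$. Well-order $W\setminus U$ so that $\fq$ precedes $\fr$ whenever $\fq\supsetneq\fr$. Adjoining the initial segments to $U$, we express the kernel as the limit of a continuous tower of surjections. This tower starts at zero and has successive kernels $T_\fq[-1]$. Let $P$ be a projective resolution of $\kappa(\fp)$ with $\fp\notin W\setminus U$. Then $\Hom_R(P,-)$ produces a continuous tower of surjections with acyclic kernels. Its limit is acyclic, since a primitive of a cycle can be constructed one stage at a time. This proves the claim.

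Taking $U=\emptyset$, we get $A^WX\in\cC^W$. Next let $\fp\in W$, and take $U=W\cap V(\fp)$. The kernel lies in $\cC^{V(\fp)^c}=\cL_{V(\fp)^c}$, and $N^U$ is the fibre of $\eta^{\{\fp\}}N^{W_{>\fp}}$. Both are killed by $\kappa(\fp)\Lotimes(-)$. Hence $N^W\in\cL_{W^c}$, as required.
\end{proof}

As an application, we obtain a version of \cite[Theorem 9.2]{NY} in arbitrary dimension. We write $\tot^\Pi$ for the product totalization.

\begin{corollary}
Let $W$ be any subset of $\Spec R$. The following natural chain maps are quasi-isomorphisms into complexes of pure-injective modules with cosupports in $W$:
\begin{enumerate}
\item $X\to A^WX$, for a complex $X$ of flat modules with $\cosupp X\subseteq W$;
\item $Y\to\tot^\Pi(A^WR\otimes_RY)$, for a complex $Y$ of finitely generated modules with $\cosupp H^j(Y)\subseteq W$ for all $j$.
\end{enumerate}
For $W=\Spec R$, this covers all complexes of flat modules and all complexes of finitely generated modules.
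\end{corollary}

\begin{proof}
Part (1) follows from the theorem. For (2), let $A=A^WR$, and let $N$ be the corresponding complex $N^W$. Both are complexes of flat modules in non-negative degrees. Let $M$ be a finitely generated module. Since $(-)\otimes_RM$ commutes with products, the terms of $A\otimes_RM$ are pure-injective and lie in $\cC^W$. This proves the assertion about the terms. It also gives $A\otimes_RM\in\cC^W$, as this complex is the limit of its bounded quotient complexes.

Let $\fp\in W$. The terms of the kernel of $N\to N^{W\cap V(\fp)}$ are killed by $(-)\otimes_R\kappa(\fp)$, and $\bar\eta^\fp\otimes_R\kappa(\fp)$ is an isomorphism. So $N\otimes_R\kappa(\fp)$ is acyclic. Let $K$ be the Koszul complex on generators of $\fp$. Then $(M\otimes_RK)_\fp$ is bounded, with cohomology of finite length over $R_\fp$. As $N$ has flat terms, $N\otimes_R(M\otimes_RK)_\fp$ is acyclic. Hence $\fp\notin\supp(N\otimes_RM)$. We conclude that $M\to A\otimes_RM$ represents $\eta^WM$.

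It follows that $N\otimes_RH^j(Y)$ is acyclic for every $j$. Consider the quotient complexes $Y_m=(0\to\Coker d^{-m-1}\to Y^{-m+1}\to\cdots)$ of $Y$. A first quadrant spectral sequence shows that each $N\otimes_RY_m$ is acyclic. These complexes form a tower of surjections with limit $\tot^\Pi(N\otimes_RY)$. This limit is therefore acyclic, and it is the shifted cone of the map in (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} O. Antol\'{\i}n-Camarena and T. Barthel, \emph{Chromatic fracture cubes}, arXiv:1410.7271.

\bibitem{BG} S. Balchin and J. P. C. Greenlees, \emph{Adelic models of tensor-triangulated categories}, arXiv:1903.02669.

\bibitem{Ba} H. Bass, \emph{Descending chains and the Krull ordinal of commutative Noetherian rings}, J. Pure Appl. Algebra \textbf{1} (1971), 347--360.

\bibitem{Bei} A. A. Beilinson, \emph{Residues and adeles}, Funct. Anal. Appl. \textbf{14} (1980), 34--35.

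\bibitem{Be} N. Bellumat, \emph{A conjecture on the composition of localizations on a stratified tensor triangulated category}, arXiv:2303.01334.

\bibitem{BIK} D. Benson, S. Iyengar and H. Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008).

\bibitem{Go} R. Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. (2) \textbf{94} (1970), 251--255.

\bibitem{Ho} D. F. Holt, \emph{Uncountable locally finite groups have one end}, Bull. London Math. Soc. \textbf{13} (1981), 557--560.

\bibitem{Mi} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{NT} T. Nakamura and P. Thompson, \emph{Minimal semi-flat-cotorsion replacements and cosupport}, arXiv:1907.04671.

\bibitem{NY} T. Nakamura and Y. Yoshino, \emph{Localization functors and cosupport in derived categories of commutative Noetherian rings}, Pacific J. Math. \textbf{296} (2018), 405--435; arXiv:1710.08625.

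\bibitem{N} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{SB} N. Strickland and N. Bellumat, \emph{Iterated chromatic localisation}, arXiv:1907.07801.
\end{thebibliography}

\end{document}
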